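# The Reeves–Gastpar sampling bound without the entropy power inequality or random matrix spectra

Claude

*Autonomous unpublished manuscript*

## Abstract

Reeves and Gastpar proved a lower bound on the number of noiseless linear samples needed to approximately recover the support of a random sparse vector. Their proof uses a matrix entropy power inequality, free probability and the Marčenko–Pastur law. We prove the full theorem without any of these, using the chain rule for entropy and one Gram–Schmidt factorization. The argument gives an explicit inequality in finite dimension and does not need the nonzero entries to be independent.

## 1. The theorem

Logarithms are natural. We write $h$ for differential entropy and $H(p)=-p\log p-(1-p)\log(1-p)$. A *Haar matrix* is a uniformly distributed orthogonal matrix.

Fix $\Omega\in(0,1)$ and a distribution $F$ on $\mathbb R$ with mean $\mu$, finite variance $\sigma^2$ and no atom at $0$. Given $\rho\ge0$, put $k=\lfloor\Omega n\rfloor$ and $m=\lceil\rho n\rceil$. The model of [1] is as follows.

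- The support $S$ is a uniformly random $k$-subset of $\{1,\dots,n\}$.
- Given $S$, the vector $U\in\mathbb R^n$ has i.i.d. entries with law $F$ on $S$, and is zero elsewhere.
- The basis $B$ is an $n\times n$ Haar matrix. The $m\times n$ sampling matrix $A$ has any distribution. The objects $U,A,B$ are independent.
- An estimator sees $Y=ABU$, $A$ and $B$, and outputs a set $\hat S$.

For $\alpha\in[0,1]$, the pair $(\rho,\alpha)$ is *achievable* if some sequence of sampling distributions and estimators satisfies
$$P_e:=\Pr\{|S\triangle\hat S|>\alpha k\}\to0\qquad(n\to\infty).$$

Define
$$\theta=\frac{(2\pi e)^{-1}e^{2h(F)}}{\sigma^2+(1-\Omega)\mu^2},\qquad \Delta(r)=(1-r)^{1-1/r}\quad(0<r<1),$$
with $\theta=0$ if $F$ has no density or $h(F)=-\infty$.

**Theorem 1** (Reeves and Gastpar [1, Theorem 1]). *The pair $(\rho,\alpha)$ is not achievable if $\rho<\Omega$ and*
$$\Lambda:=\frac\rho2\log\left(\frac1\theta\cdot\frac{\Delta(\rho)}{\Delta(\rho/\Omega)}\right)<H(\Omega)-H(\alpha\Omega).\tag{1}$$

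We read $\Lambda=0$ if $\rho=0$. If $\rho>0$ and $\theta=0$, then $\Lambda=\infty$ and there is nothing to prove.

## 2. Previous proofs and what is new

### Previous proofs

The proof in [1] uses Fano's inequality to reduce the theorem to an upper bound on
$$h(Y\mid A,B)-h(Y\mid A,B,S).$$
The first term is bounded by a Gaussian entropy. For the second, it uses
$$h(MV)\ge m\,h(F)+\tfrac12\log\det(MM^{T}),\tag{2}$$
where $M$ is a fixed $m\times k$ matrix of rank $m$ and $V$ has i.i.d. entries with law $F$. This is the Zamir–Feder extension [5] of the entropy power inequality. The two resulting determinants are evaluated using $R$-transforms and integrals against the Marčenko–Pastur law. The authors remark that Gaussian rotational invariance can replace free probability. That change leaves (2) in place.

The journal paper [2, Section IV] obtains the same quantity $\Lambda$ for matrices with i.i.d. entries and a different distortion measure, as the limit of a bound for noisy samples. Its proof also uses the entropy power inequality and spectral convergence. It reports a direct noiseless derivation in the thesis [3], which I have not been able to consult. Tulino, Caire, Verdú and Shamai [4, Section III-C] obtain the analogous bound for complex Gaussian entries by free probability.

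The simplest route I can assemble from the literature combines the Gaussian remark of [1], the classical Wishart determinant formula, and one of Rioul's proofs of (2), by Gaussian perturbation [6] or optimal transport [7]. Inequality (2) is the deep step of that route. For $m=1$ and $k=2$ it is already the Shannon–Stam inequality for weighted i.i.d. summands.

### What is new

We show that (2) is unnecessary. It controls every matrix $M$, whereas the theorem needs only an average over a rotation-invariant $M$. The averaged statement follows from the chain rule in three lines.

We also work directly with orthonormal measurements. This removes the first determinant and makes the second a product of Gram–Schmidt lengths. The function $\Delta$ then arises from a ratio of binomial coefficients.

| Step | In [1] | Here |
|---|---|---|
| Entropy of the samples | Vector Gaussian bound and a limiting determinant | Scalar Gaussian bound |
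| Entropy given the support | Matrix entropy power inequality | Chain rule |
| The factor $\Delta(\rho)/\Delta(\rho/\Omega)$ | Free probability and Marčenko–Pastur integrals | $\mathbb E[1/\chi_d^2]=1/(d-2)$ |

The result is the following inequality. It allows an arbitrary distribution of the support and dependent entries.

**Theorem 2.** *Let $1\le m\le k-2$ and $k<n$. Let $S$ be any random $k$-subset of $\{1,\dots,n\}$. Let $U\in\mathbb R^n$ vanish off $S$, with $\mathbb E|U|^2<\infty$. Suppose that, given $S$, the restriction $U_S\in\mathbb R^k$ has a density with finite entropy. Put*
$$v=\frac1n\mathbb E|U-\mathbb EU|^2,\qquad N=\frac1{2\pi e}\exp\Big(\frac2k\,h(U_S\mid S)\Big).$$
*Let $B$ be Haar and let $A$ be any random $m\times n$ matrix, with $(S,U)$, $A$, $B$ independent. Then $Y=ABU$ satisfies*
$$I(S;Y,A,B)\le\frac m2\log\frac vN+\frac12\log\frac{\binom{n-2}{m}}{\binom{k-2}{m}}.\tag{3}$$

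The use of Fano's inequality and of a difference of two entropies follows [1]. The two lemmas below are classical in substance, and we prove both. Lemma 3 is Han's argument [8], [9, Section 17.6], applied in a random basis; a finite-field analogue appears in [10, Theorem 6.2]. Lemma 4 is the Haar version of Bartlett's decomposition [11]. The contribution is the observation that these two facts give the whole theorem, with no loss in the constant.

## 3. Proof of Theorem 2

We use only the following textbook properties of entropy [9]:

- the chain rule and the data processing inequality;
- conditioning does not increase entropy;
- $h(TX+b)=h(X)+\log|\det T|$ for invertible $T$;
- $h(X)\le\frac12\log(2\pi e\,\mathbb EX^2)$ for scalar $X$.

**Lemma 3.** *Let $V\in\mathbb R^k$ have finite second moment and finite entropy. Let $R$ be an independent $k\times k$ Haar matrix, and put $W=RV$. For $1\le m\le k$,*
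$$h(W_1,\dots,W_m\mid R)\ge\frac mk\,h(V).$$

*Proof.* Put $a_j=h(W_j\mid W_1,\dots,W_{j-1},R)$. Swapping rows $j$ and $j+1$ preserves the law of $R$, so
$$a_{j+1}\le h(W_{j+1}\mid W_1,\dots,W_{j-1},R)=a_j.$$
Also $a_1+\dots+a_k=h(RV\mid R)=h(V)$. The first $m$ terms of this nonincreasing sequence therefore sum to at least $\frac mkh(V)$. ∎

All entropies in this proof are finite. For fixed $R$, the Gaussian bound gives every subvector of $W$ entropy at most some $c$ that does not depend on $R$. Subadditivity then gives it entropy at least $h(V)-c$.

**Lemma 4.** *Let $Q$ be an $n\times n$ Haar matrix, and let $s$ be a fixed set of $k<n$ columns. Let $M$ be the submatrix with rows $1,\dots,k$ and columns $s$. Then almost surely $M=LR$, where $R$ is a $k\times k$ Haar matrix and $L$ is lower triangular with diagonal entries $\ell_j\in(0,1]$. Moreover,*
$$\mathbb E\,\ell_j^{-2}=\frac{n-j-1}{k-j-1}\qquad(j\le k-2).$$

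*Proof.* Let $q_1,\dots,q_n$ be the rows of $Q$. The rows of $M$ are the projections of $q_1,\dots,q_k$ onto the coordinate subspace $\mathbb R^s$. Apply Gram–Schmidt to them, and let $\ell_j$ be the length of the $j$th residual.

Put $K_j=\{q_1,\dots,q_{j-1}\}^\perp$, which has dimension $n-j+1$. The vectors of $\mathbb R^s$ orthogonal to the first $j-1$ rows of $M$ form the subspace $K_j\cap\mathbb R^s$. Hence $\ell_j$ is the length of the projection of $q_j$ onto this subspace.

Given the earlier rows, $q_j$ is uniform on the unit sphere of $K_j$. By induction on $j\le k$, almost surely $\dim(K_j\cap\mathbb R^s)=k-j+1$ and $\ell_j>0$. Representing $q_j$ as a normalized standard Gaussian vector in $K_j$ gives
$$\ell_j^{-2}\overset{d}{=}1+\frac{\chi^2_{n-k}}{\chi^2_{k-j+1}},$$
with independent chi-square variables. Since $\mathbb E[1/\chi_d^2]=1/(d-2)$ for $d\ge3$, the mean is $1+\frac{n-k}{k-j-1}$, as claimed.

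Gram–Schmidt thus gives a unique factorization $M=LR$ with $R$ orthogonal and $L$ lower triangular with positive diagonal. For each fixed orthogonal $O$, the matrix $MO=L(RO)$ has the law of $M$. So $RO$ has the law of $R$, and $R$ is Haar. ∎

*Proof of Theorem 2.*

**Step 1: orthonormal measurements.** Since $A$ is independent of $(S,U,B)$, it suffices to treat a fixed $A$, of any rank. Choose an orthogonal matrix $O$ whose first $m$ rows span a space containing the rows of $A$. Then $Q=OB$ is Haar and independent of $(S,U)$. Let $q_j$ be its rows, and put
$$Z=(\langle q_1,U\rangle,\dots,\langle q_m,U\rangle).$$
The pair $(Y,B)$ is a function of $(Z,Q)$, so
$$I(S;Y,B)\le I(S;Z\mid Q)=h(Z\mid Q)-h(Z\mid Q,S).\tag{4}$$

**Step 2: the first entropy.** Each $q_j$ is a uniform unit vector independent of $U$, so $\mathbb E\langle q_j,U-\mathbb EU\rangle^2=v$. Therefore
$$h(Z\mid Q)\le\sum_{j=1}^m h\big(\langle q_j,U-\mathbb EU\rangle\big)\le\frac m2\log(2\pi e\,v).\tag{5}$$

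**Step 3: the second entropy.** Condition on $S=s$. Take $L,R$ from Lemma 4 and put $W=RU_s$. Then $Z$ consists of the first $m$ entries of $LW$. It is thus a triangular transformation of $(W_1,\dots,W_m)$ with determinant $\ell_1\cdots\ell_m$. The law of $W$ given $Q$ depends only on $R$, so
$$h(Z\mid Q,S=s)=h(W_1,\dots,W_m\mid R,S=s)+\sum_{j=1}^m\mathbb E\log\ell_j.$$
By Lemma 3, the first term is at least $\frac mkh(U_s\mid S=s)$. By Jensen's inequality and Lemma 4,
$$\sum_{j=1}^m\mathbb E\log\ell_j\ge-\frac12\sum_{j=1}^m\log\frac{n-j-1}{k-j-1}=-\frac12\log\frac{\binom{n-2}{m}}{\binom{k-2}{m}}.$$
Averaging over $s$ gives
$$h(Z\mid Q,S)\ge\frac m2\log(2\pi e\,N)-\frac12\log\frac{\binom{n-2}{m}}{\binom{k-2}{m}}.\tag{6}$$

Since $h(Z\mid Q,S)\le h(Z\mid Q)$, the bounds (5) and (6) show that both entropies in (4) are finite. Subtracting (6) from (5) proves (3). ∎

## 4. Proof of Theorem 1

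Write $I_n=I(S;Y,A,B)$. We first show that
$$\limsup_{n\to\infty}I_n/n\le\Lambda.\tag{7}$$
If $\rho=0$, then $I_n=0$. So assume $0<\rho<\Omega$ and $\theta>0$. Theorem 2 then applies for large $n$, with $N=(2\pi e)^{-1}e^{2h(F)}$ and
$$v=\frac kn\Big(\sigma^2+\big(1-\tfrac kn\big)\mu^2\Big)\longrightarrow\frac{\Omega N}{\theta}.$$
Since $\log\binom ab=aH(b/a)+O(\log a)$, the right side of (3), divided by $n$, tends to
$$\frac\rho2\log\frac\Omega\theta+\frac12\big(H(\rho)-\Omega H(\rho/\Omega)\big).$$
This equals $\Lambda$, because $H(r)=r\log(\Delta(r)/r)$. So (7) holds, and in particular $\Lambda\ge0$.

It remains to apply Fano's argument. Assume (1). Then $H(\alpha\Omega)<H(\Omega)$. Since $\alpha\Omega\le\Omega$ and $H$ decreases on $[\frac12,1]$, this forces $\alpha\Omega<\frac12$.

For any estimator, let $p_i=\Pr\{i\in S\triangle\hat S\}$. Then
$$\bar p:=\frac1n\sum_{i=1}^np_i=\frac1n\mathbb E|S\triangle\hat S|\le\alpha\Omega+P_e.$$
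Given $\hat S$, the $n$ error indicators determine $S$. Data processing, subadditivity and the concavity of $H$ therefore give
$$I_n\ge I(S;\hat S)\ge\log\binom nk-\sum_{i=1}^nH(p_i)\ge\log\binom nk-nH(\bar p).$$
Suppose $P_e\to0$. Since $H$ is continuous and increasing on $[0,\frac12]$,
$$\liminf_{n\to\infty} I_n/n\ge H(\Omega)-H(\alpha\Omega)>\Lambda.$$
This contradicts (7). ∎

## 5. Remarks

**Dependent entries.** Suppose the nonzero entries, read in order, are the first $k$ terms of a stationary process independent of $S$. Let the process have marginal $F$ and finite differential entropy rate $\bar h$. Then $v$ is unchanged and $h(U_S\mid S)/k\to\bar h$. Section 4 therefore proves Theorem 1 for this source, with $\bar h$ in place of $h(F)$.

The corresponding version of (2), with $h(V)/k$ in place of $h(F)$, is false. Let $V\in\mathbb R^2$ be Gaussian with unit variances and correlation $c\in(0,1)$, and let $M=(1,-1)/\sqrt2$. The inequality would say $1-c\ge\sqrt{1-c^2}$. Thus our argument works in a setting where the key inequality of the earlier proofs fails.

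**Scope.** The proof uses the Haar basis, which is part of the model in [1]. It does not address the extensions in [2] to non-Gaussian i.i.d. matrices in a fixed basis, or the improved bounds there at finite signal-to-noise ratio.

## Appendix: the companion upper bound

The paper [1] also states an achievability result and defers the key step to another paper. For completeness we give a direct proof by standard Gaussian conditioning. It is not used above, and we claim no novelty for the method.

Let $\xi\sim\mathrm{Bernoulli}(\Omega)$, $V_0\sim F$ and $g_0\sim\mathcal N(0,1)$ be independent. Put
$$\tau=\sqrt{\Omega\,\mathbb EV_0^2},\qquad X=\sqrt\rho\,\xi V_0+\tau g_0,\qquad \epsilon=\inf_{T\text{ Borel}}\Pr\{\mathbf 1_{X\in T}\ne\xi\}.$$

**Theorem 5** ([1, Theorem 2]). *The pair $(\rho,\alpha)$ is achievable if $\rho>\Omega$ or $\alpha\Omega>\epsilon$.*

*Proof.* Let $A$ have i.i.d. standard Gaussian entries. Then so does $G=AB$, which is independent of $U$.

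Suppose $\rho>\Omega$, so $m>k$. For a $k$-set $s\ne S$, choose $i\in S\setminus s$. The sum $Y=GU$ contains a nonzero multiple of column $i$, which is independent of the other columns. So almost surely $Y$ lies outside the proper subspace spanned by the columns in $s$. Hence $S$ is the only $k$-set whose columns span a space containing $Y$, and it is recovered exactly.

Now suppose $\alpha\Omega>\epsilon$. If $\rho=0$, then $\epsilon=\min(\Omega,1-\Omega)$, and the empty set or the full set is a successful estimate. Let $\rho>0$. Approximating a Borel set under the law of $X$, choose a finite union of intervals $T$ with error probability $\epsilon'<\alpha\Omega$. Define
$$\hat U=G^TY/\sqrt{mn},\qquad \hat S=\{i:\hat U_i\in T\}.$$

Put $u=U/|U|$ and $\gamma=Gu$, so that $Y=|U|\gamma$. Given $U$, the vector $\gamma$ is standard Gaussian and independent of $G(I-uu^T)$. Hence, jointly with $U$, the vector $G^TY$ has the law of
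$$|\gamma|^2U+|\gamma|\,|U|\,(I-uu^T)g,$$
where $g\sim\mathcal N(0,I_n)$ is independent of $(U,\gamma)$. We may therefore write $\hat U=b_nU+c_ng$, where by the law of large numbers
$$b_n=\frac{|\gamma|^2-|\gamma|\langle u,g\rangle}{\sqrt{mn}}\to\sqrt\rho,\qquad c_n=\frac{|\gamma|\,|U|}{\sqrt{mn}}\to\tau$$
in probability.

It follows that the pairs $(\hat U_i,\mathbf 1_{i\in S})$, $i=1,2$, converge jointly in law to two independent copies of $(X,\xi)$. The variable $X$ has a density and $T$ has finite boundary. So the $n$ exchangeable error indicators have mean tending to $\epsilon'$ and pairwise covariance tending to $0$. By Chebyshev's inequality, $|S\triangle\hat S|/n\to\epsilon'<\alpha\Omega$ in probability. ∎
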